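\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\CB}{C^\infty_{\mathrm{Bill},\mathrm c}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

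\begin{document}

\title[Resonances for obstacle scattering]{Resonances for obstacle scattering\\ via a triangular transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delarue, Sch\"utte and Weich showed that the resolvent of a geodesic billiard with compact, non-grazing, hyperbolic trapped set continues meromorphically to the complex plane. They reduce the problem to the microlocal theory of Dyatlov and Guillarmou. We give a short direct proof. The resolvent is written as a geometric series in a time-averaged propagator, which in flow boxes is a strictly triangular operator plus a compact one. This yields the continuation, the finite rank of the residues, the independence of the poles from the chosen neighborhood, and the support and wavefront estimates, with no pseudodifferential calculus. Scattering by convex obstacles in Euclidean space is a special case.
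\end{abstract}

\maketitle

\section{Introduction}

A particle bouncing between convex obstacles is one of the basic models of chaotic scattering. Almost every trajectory escapes, and the flow is hyperbolic on those that stay. The long-time behavior of such a system is described by its Ruelle--Pollicott resonances \cite{Pol85,Rue86}, which are the poles of the meromorphically continued resolvent of the flow.

For smooth Anosov flows this continuation is due to Butterley and Liverani \cite{BL07}, and microlocal proofs were given in \cite{FS11,DZ16}. Dyatlov and Guillarmou \cite{DG16} treated smooth open systems with strictly convex boundary. Billiards were brought into that framework by Delarue, Sch\"utte and Weich \cite{DSW24}, and later work on billiard zeta functions \cite{CP22} builds on their approach. The purpose of this article is to prove the main theorem of \cite{DSW24} by elementary means.

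We begin with the Euclidean case. Let $\Omega\subset\R^n$, $n\geq2$, be a finite disjoint union of compact, strictly convex obstacles with smooth, positively curved boundaries. Let $\varphi^b$ be the billiard flow on $M=S(\R^n\setminus\mathring\Omega)$, and let $K^b$ be the union of its bounded trajectories. Assume the \emph{no-grazing condition}: a trajectory that touches $\partial\Omega$ tangentially has only finitely many reflections in at least one time direction. We write $\CB(U)$ for the compactly supported smooth functions $f$ on $U\subset M$ for which $f\circ\varphi^b$ is smooth as well.

\begin{theorem}[\cite{DSW24}]\label{thm:intro}
The set $K^b$ has arbitrarily small open neighborhoods $U\subset M$ with the following properties. With $\tau_U^-(z)=\sup\{t<0\mid\varphi^b_t(z)\notin U\}$, the formula
\[
\Rb_U(\lambda)f(z)=\int_0^{-\tau^-_U(z)}\e^{-\lambda t}f(\varphi^b_{-t}(z))\dd t,\qquad\re\lambda>0,
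\]
defines linear maps $\CB(U)\to C(U)$. For $f_1,f_2\in\CB(U)$, the holomorphic function $\langle\Rb_U(\lambda)f_1,f_2\rangle_{L^2(M)}$ continues meromorphically to $\C$. Its poles lie in a discrete set that does not depend on $f_1$, $f_2$ or $U$.
\end{theorem}

We prove the general version, for billiards on Riemannian manifolds of any dimension, including the microlocal description of the resolvent. Theorem~\ref{thm:main} and Corollary~\ref{cor:billiard} below contain \cite[Theorem~5.3, Corollaries~5.5 and~5.9]{DSW24}. We do not revisit the application to weighted zeta functions or the extension to vector bundles.

The proof in \cite{DSW24} has four stages. The billiard is first replaced by a smooth flow. The trapped set is then enclosed in an isolating block, and the vector field is perturbed to make the block strictly convex, using \cite{CE71,Rob80,GMT21}. Next comes the theorem of \cite{DG16}, which carries the analytic difficulty: it needs an escape function, semiclassical calculus, complex absorption, and propagation estimates at radial sets of saddle type. Finally a trace formula shows that the poles do not depend on $U$.

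We keep the first stage, in a shortened form, and replace the other three. A convex neighborhood is given by an explicit integral (Section~\ref{sec:setup}). If $A(\lambda)$ is the propagator averaged over a short interval of large times, the resolvent equals $B(\lambda)(1-A(\lambda))^{-1}$ with $B(\lambda)$ entire. In flow boxes we label the frequencies transversal to the flow by integers. Up to a compact error, $A(\lambda)$ strictly raises this label, so an exponential weight makes it small modulo compact operators (Section~\ref{sec:local}). The analytic Fredholm theorem then finishes the proof (Section~\ref{sec:resolvent}). The wavefront estimates, which Theorem~\ref{thm:intro} does not need, follow from the same triangular structure (Appendix~\ref{app}).

Several of these ideas are borrowed. The gluing in flow coordinates is that of \cite{DSW24}, and stopping the flow outside a convex set is a device of \cite{DG16}. Lyapunov functions that are convex along trajectories go back to Wilson and Yorke \cite{WY73}. The dyadic decomposition in cones, and the splitting into a triangular and a compact part, are due to Baladi and Tsujii \cite{BT07,BT08} for hyperbolic maps. Lemma~\ref{lem:triangular} is a stripped-down form of their estimate. Such decompositions were adapted to Anosov flows in \cite{AB22} and in \cite{Jez19}, where time-averaged propagators also appear. Factoring out the flow direction is the approach of Rugh \cite{Rug96}, recently taken up in \cite{JZ24,Jez26}; those works use Markov partitions and obtain dynamical determinants. What we add is the factorization \eqref{eq:key}, which reaches the resolvent itself with no symbolic dynamics, and the derivation of all the remaining assertions from it.

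\section{Geometric setup}\label{sec:setup}

\subsection{The non-grazing billiard}

Let $(\Sigma,g)$ be a complete Riemannian manifold of dimension $n$, and let $\Omega\subset\Sigma$ be a closed $n$-dimensional submanifold with boundary. Put $M=S(\Sigma\setminus\mathring\Omega)$, and let $\nu$ be the unit normal pointing into $\Omega$. The boundary of $M$ splits into $\partial_{\rm in}M$, $\partial_{\rm out}M$ and $\partial_{\rm g}M$, where $g(v,\nu)$ is respectively positive, negative and zero. The reflection of $q=(x,v)\in\partial M$ is $q'=(x,v-2g(v,\nu)\nu)$. The \emph{non-grazing billiard flow} $\varphi$ on $M_0=M\setminus\partial_{\rm g}M$ follows the geodesic flow, jumps from $q\in\partial_{\rm in}M$ to $q'$, and is undefined from a grazing collision onwards.

The \emph{trapped set} $K$ is the union of the trajectories that exist for all times and stay in a compact subset of $M_0$. The flow is \emph{hyperbolic} on $K$ if over $K\cap\mathring M$ there is a continuous invariant splitting of $TM$ into the flow direction and two bundles $E_s$, $E_u$, which are contracted at a uniform exponential rate in forward and backward time, respectively.

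For an open set $O\subset M_0$ that is invariant under the reflection, $C^\infty_{\rm Bill}(O)$ consists of the $f\in C^\infty(O)$ for which $f\circ\varphi$ is smooth on $\varphi^{-1}(O)$. The subscript $\mathrm c$ indicates compact support. The generator is $\mathbf Pf=\partial_t|_{t=0}\,f\circ\varphi_t$.

\subsection{The smooth model}

Let $\pi:M_0\to\M$ be the quotient map that identifies $q$ with $q'$. It is proper.

\begin{lem}\label{lem:model}
The space $\M$ is a smooth manifold with a smooth, nowhere vanishing vector field $X$, whose flow $\phi$ has the following properties.
\begin{enumerate}
\item[i)] The map $\pi$ is smooth, it is a diffeomorphism on $\mathring M$, and $\phi_t\circ\pi=\pi\circ\varphi_t$.
\item[ii)] For open $\mathcal O\subset\M$, pullback by $\pi$ identifies $\Cc(\mathcal O)$ with $\CB(\pi^{-1}\mathcal O)$, and $X$ with $\mathbf P$.
\item[iii)] The Liouville (Sasaki) measure is pushed forward to a smooth density on $\M$.
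\item[iv)] If $K$ is compact and $\varphi$ is hyperbolic on it, then $\K=\pi(K)$ is compact, it is the trapped set of $\phi$, and $\phi$ is hyperbolic on it.
\end{enumerate}
\end{lem}

\begin{proof}
The geodesic vector field is transversal to $\partial M_0$, so its flow provides collars of $\partial_{\rm in}M$ and $\partial_{\rm out}M$. Glue the two boundaries along these collars. That is, near $\pi(\partial M_0)$ use the coordinates
\[
(t,q)\mapsto\pi(\varphi_t(q)),\qquad q\in\partial_{\rm in}M,\quad|t|<\delta(q).
\]
The geodesic vector field equals $\partial_t$ on both sides of $t=0$. It therefore descends to a smooth field $X$, whose integral curves are the billiard trajectories. This gives i).

If $f$ is a billiard function, then $f(\varphi_t(q))$ is smooth in $(t,q)$. Hence $f(q)=f(q')$, and $f$ descends to a smooth function. The converse follows from i), so ii) holds.

In the collars the Liouville measure is $|g(v,\nu)|\dd t\dd q$, where $\mathrm dq$ is the product of the Riemannian measures of $\partial\Omega$ and of the unit spheres. The reflection preserves this expression, which proves iii).

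Since $\pi$ is continuous and proper, $\K$ is the trapped set. Transport the splitting to the collision points by $\mathrm d\phi_t$ with $t$ small. By invariance the result is well defined and continuous, and the exponential bounds extend by continuity.
\end{proof}

\begin{remark}
In \cite{DSW24} a smooth model is any smooth flow on a manifold $\M'$, together with a smooth surjection $\pi':M_0\to\M'$ satisfying i). Such a map takes the same value at $q$ and $q'$, so it induces a surjection $\M\to\M'$ that intertwines the flows. Any two points can be moved into $\pi(\mathring M)$ by the same small time, so this surjection is injective and a local diffeomorphism. Results for our model thus hold for every model.
\end{remark}

\subsection{Convex neighborhoods of the trapped set}\label{sec:convex}

From here on the billiard plays no role until Section~\ref{sec:billiard}. We only use that $\phi$ is the flow of a smooth, nowhere vanishing vector field $X$ on a manifold $\M$ of dimension $d+1$, with compact hyperbolic trapped set $\K$.

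If $C\subset\M$ is compact and $W$ is a neighborhood of $\K$, then for all large $S$
\begin{equation}\label{eq:long}
\phi_{[-S,S]}(z)\subset C\quad\Longrightarrow\quad z\in W.
\end{equation}
Indeed, the points $z$ on the left form compact sets that decrease to a subset of $\K$.

\begin{defn}
An open, relatively compact set $\U\supset\K$ is \emph{admissible} if $\overline\U$ has an open neighborhood $V$ such that every trajectory segment in $V$ with endpoints in $\U$ lies in $\U$.
\end{defn}

The sets used in \cite[Theorem~5.3]{DSW24} have admissible interior, because they are dynamically convex for a flow that agrees with $\phi$ near them.

\begin{lem}\label{lem:convex}
Every neighborhood of $\K$ contains the closure of an admissible set $\U=\{z\in V\mid\rho(z)<c\}$, where $\rho$ is smooth, $X^2\rho\geq0$ on $V$, and $\mathrm d\rho\neq0$ and $X^2\rho>0$ on $\partial\U$.
\end{lem}

\begin{proof}
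Let $C$ be a compact neighborhood of $\K$ inside the given one. After multiplying $X$ by a cutoff equal to $1$ near $C$, we may assume that the flow is complete. Choose a smooth $w\geq0$ that vanishes near $\K$ and is positive outside $C$. Choose an open $V\supset\K$ such that $w=0$ on $\phi_{[-1,1]}(V)$; then $\overline V\subset C$. Take $S>1$ as in \eqref{eq:long} for $C$ and $V$.

Let $\vartheta(t)=\exp(-2S^4/(S^2-t^2))$ for $|t|<S$, extended by zero. This function is smooth, and $\vartheta''>0$ for $1\leq|t|<S$. Put
\[
\rho=\int\vartheta(t)\,w\circ\phi_t\dd t,\qquad\text{so that}\qquad X^2\rho=\int\vartheta''(t)\,w\circ\phi_t\dd t.
\]
On $V$ only times $|t|\geq1$ contribute. Hence $X^2\rho\geq0$ on $V$, with strict inequality where $\rho>0$. The function $\rho$ vanishes on $\K$, and by \eqref{eq:long} all its zeros lie in $V$. By Sard's theorem it has a regular value $c$ with $0<c<\min_{\partial V}\rho$. Then $\overline\U\subset V$, and $\U$ is admissible because $\rho$ is convex along trajectories in $V$.
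\end{proof}

In particular $\overline\U$ is an isolating block in the sense of \cite{CE71}: trajectories tangent to the smooth boundary touch it from outside, and the tangency points $\{X\rho=0\}$ form a hypersurface in $\partial\U$.

For admissible $\U$, let $\tau_\U^-(z)=\sup\{t<0\mid\phi_t(z)\notin\U\}$ and define
\[
\Rb_\U(\lambda)f(z)=\int_0^{-\tau^-_\U(z)}\e^{-\lambda t}f(\phi_{-t}(z))\dd t,\qquad f\in\Cc(\U),\quad z\in\U,\quad\re\lambda>0.
\]
Since $\overline\U\subset V$, the escape time from $\overline\U$ gives the same operator.

Whenever $\U$ is fixed, we replace $X$ by $\chi X$, where $\chi\in\Cc(V;[0,1])$ equals $1$ near $\overline\U$, and we keep the notation $\phi$. The new flow is complete. Its trajectories through $\U$ are reparametrized pieces of old trajectories in $V$. Therefore
\begin{equation}\label{eq:convex}
z,\ \phi_t(z)\in\U,\quad t\geq0\quad\Longrightarrow\quad\phi_{[0,t]}(z)\subset\U.
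\end{equation}
For the sets of Lemma~\ref{lem:convex} the same holds for $\overline\U$. With $\Phi_tf=f\circ\phi_{-t}$, it follows that
\begin{equation}\label{eq:laplace}
\Rb_\U(\lambda)f=\int_0^\infty\e^{-\lambda t}\Phi_tf\dd t\quad\text{on }\U.
\end{equation}
So $\Rb_\U(\lambda)f$ is continuous, depends holomorphically on $\lambda$, and satisfies $(X+\lambda)\Rb_\U(\lambda)f=f$ for $\re\lambda>0$.

\section{Transfer operators in flow boxes}\label{sec:local}

\subsection{A triangular decomposition}

Write $\xi=(\xi_s,\xi_u)\in\R^{d_s}\times\R^{d_u}=\R^d$ and $|\xi|=\max(|\xi_s|,|\xi_u|)$. We call an invertible matrix $\Lambda$ \emph{hyperbolic} if
\begin{equation}\label{eq:cone}
|(\Lambda\eta)_u|\leq\tfrac14|\eta|\quad\text{for all }\eta,\qquad|(\Lambda\eta)_s|\geq4|\eta|\quad\text{if }|\eta_s|\geq|\eta_u|.
\end{equation}
The \emph{level} of $\xi$ is $\ell(\xi)=0$ if $|\xi|<2$. If $2^j\leq|\xi|<2^{j+1}$ with $j\geq1$, it is
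\[
\ell(\xi)=j\quad\text{if }|\xi_s|\geq|\xi_u|,\qquad\ell(\xi)=-j\quad\text{otherwise.}
\]
We consider functions $v(y,r)$ on $\R^d\times\R$ and take Fourier transforms in $y$ only. Let $\Pi_j$ be the orthogonal projection in $L^2$ onto the frequencies of level $j$. For $N\geq1$, let $\Hs_N$ be the Hilbert space with norm
\[
\|v\|_N^2=\sum_{j\in\Z}2^{-2Nj}\|\Pi_jv\|_{L^2}^2.
\]
The weight is polynomially bounded above and below, so $\mathcal S\subset\Hs_N\subset\mathcal S'$ continuously.

\begin{lem}\label{lem:triangular}
Let $Y\subset\R^d$ be open, and let $F:Y\to\R^d$ be smooth with $\mathrm dF(y)^\top$ hyperbolic for all $y$. For $a\in\Cc(Y\times\R^2)$ put
\[
Lv(y,r)=\int a(y,r,r')\,v(F(y),r')\dd r',\qquad L_+=\sum_{j>k}\Pi_jL\Pi_k,\qquad L_-=\sum_{j\leq k}\Pi_jL\Pi_k.
\]
Then for all $N,N'\geq1$:
\begin{enumerate}
\item[i)] The norm of $L_+$ on $\Hs_N$ is at most $C\sup|a|/(2^N-1)$, with $C$ independent of $N$.
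\item[ii)] The operator $L_-:\Hs_{N'}\to\Hs_N$ is compact, with norm at most $C'\|a\|_{C^\alpha}$ for some $C'$ and $\alpha$ depending on $N,N'$.
\end{enumerate}
The constants are uniform for $a$ supported in a fixed compact set.
\end{lem}

\begin{proof}
Since $F$ is a local diffeomorphism, the Cauchy--Schwarz inequality in $r'$ and a change of variables give $\|L\|_{L^2\to L^2}\leq C\sup|a|$. By orthogonality, the $l$-th diagonal $\sum_k\Pi_{k+l}L\Pi_k$ has norm at most $2^{-Nl}\|L\|_{L^2\to L^2}$ on $\Hs_N$. Summing over $l\geq1$ proves i).

Now let $j\leq k$ and $m=\max(|j|,|k|)=\max(-j,k)$. On the Fourier side, $\Pi_jL\Pi_k$ has the kernel
\begin{equation}\label{eq:kernel}
(2\pi)^{-d}\int a(y,r,r')\,\e^{\mathrm i(\eta\cdot F(y)-\xi\cdot y)}\dd y,\qquad\ell(\xi)=j,\quad\ell(\eta)=k.
\end{equation}
Here $|\xi|,|\eta|<2^{m+1}$, and the phase has gradient $\Lambda\eta-\xi$ with $\Lambda=\mathrm dF(y)^\top$. Suppose $m\geq1$ and apply \eqref{eq:cone}. If $m=-j$, then $|\xi_u|\geq2^m$ while $|(\Lambda\eta)_u|\leq2^{m-1}$. If $m=k$, then $|(\Lambda\eta)_s|\geq2^{m+2}$ while $|\xi_s|<2^{m+1}$. In both cases
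\[
|\Lambda\eta-\xi|\geq2^{m-1}.
\]
All derivatives of the phase are $O(2^m)$. Integrating by parts $\alpha$ times therefore bounds \eqref{eq:kernel} by $C_\alpha\|a\|_{C^\alpha}2^{-\alpha m}$, and this bound is trivial for $m=0$. The kernel is supported in a set of measure $O(2^{2dm})$. So the Hilbert--Schmidt norm of $\Pi_jL\Pi_k:\Hs_{N'}\to\Hs_N$ is $O(\|a\|_{C^\alpha}2^{(N+N'+d-\alpha)m})$. For $\alpha>N+N'+d$ this is summable over $j\leq k$, which proves ii).
\end{proof}

\subsection{Flow boxes}

Let $d_s$ and $d_u$ be the ranks of $E_s$ and $E_u$. They are locally constant and flow invariant. If they vary over $\K$, the splitting of $\R^d$ depends on the box below and nothing else changes. Fix a Riemannian metric on $\M$ and a time $T>0$ such that on $\K$
\[
\|\mathrm d\phi_T|_{E_s}\|\leq\tfrac15,\qquad\|\mathrm d\phi_{-T}|_{E_u}\|\leq\tfrac15.
\]
Put $Q_\eps=\{(y,r)\in\R^d\times\R\mid|y|<\eps,\ |r|<\eps\}$.

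\begin{lem}\label{lem:boxes}
For small $\eps>0$, the set $\K$ is covered by finitely many charts $\kappa_i:Q_\eps\to\M$ with $\kappa_i(y,r)=\phi_r(\kappa_i(y,0))$, whose images lie in any prescribed neighborhood of $\K$, and which have the following property. If $\phi_{-t}(\kappa_i(Q_\eps))$ meets $\kappa_{i'}(Q_\eps)$ for some $t\in[T,T+\eps]$, then there are smooth maps $F$ and $\tau$ on $\{|y|<\eps\}$, with $\mathrm dF^\top$ hyperbolic, such that for all $t\in[T,T+\eps]$
\begin{equation}\label{eq:transition}
\phi_{-t}(\kappa_i(y,r))=\kappa_{i'}(y',r')\quad\Longleftrightarrow\quad y'=F(y),\quad r'=r-t+\tau(y).
\end{equation}
\end{lem}

\begin{proof}
A \emph{frame} at $z\in\K$ is a linear map $e:\R^d\to T_z\M$ that sends the two factors isometrically onto $E_s(z)$ and $E_u(z)$. Put $\kappa_e(y,r)=\phi_r(\exp_z(ey))$. The frames form a compact set, so all $\kappa_e$ are charts on one fixed box $Q_{\eps_0}$. We show that for small $\eps$ every pair of frames has the stated property. It then suffices to take a finite subcover.

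Let $e,e'$ be frames at $z,z'$ whose boxes meet as in the statement. Then $z'$ is within $O(\eps)$ of $\phi_{-T}(z)$. So for $|y|<\eps$ we can define
\[
(F(y),\tau(y)-T)=\kappa_{e'}^{-1}\big(\phi_{-T}(\kappa_e(y,0))\big),
\]
and this point has size $O(\eps)$. Since the flow is translation in $r$ in both charts, \eqref{eq:transition} follows.

Suppose $\mathrm dF(y)^\top$ failed to be hyperbolic for a sequence of such data with $\eps\to0$. Along a subsequence, $e$ and $e'$ converge to frames at points $z$ and $\phi_{-T}(z)$. Then $\mathrm dF(y)^\top$ converges to an invertible matrix $\operatorname{diag}(\Lambda_s,\Lambda_u)$ with $\|\Lambda_s^{-1}\|,\|\Lambda_u\|\leq\frac15$. All matrices near this one are hyperbolic, a contradiction.
\end{proof}

\section{Meromorphic continuation of the resolvent}\label{sec:resolvent}

\subsection{The resolvent of the smooth flow}

Let $\tilde\phi_t=(\mathrm d\phi_t)^{-\top}$ be the lift of the flow to covectors. For admissible $\U$ put
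\begin{align*}
\Gamma_\pm&=\{z\in\U\mid\phi_{\mp t}(z)\in\U\text{ for all }t\geq0\},\\
E_\pm^*&=\{\omega\in T^*_z\U\mid z\in\Gamma_\pm,\ \omega(X)=0,\ |\tilde\phi_{\mp t}\omega|\to0\text{ as }t\to+\infty\},\\
\mathcal Y_+&=\{(\tilde\phi_t\omega,\omega)\mid\omega\in T_z^*\U,\ \omega(X)=0,\ t\geq0,\ \phi_{[0,t]}(z)\subset\U\},
\end{align*}
and let $\Delta$ be the diagonal of $T^*\U\times T^*\U$. The sets $E_\pm^*$ are the extended dual unstable and stable bundles of \cite{DG16}.

\begin{theorem}\label{thm:main}
Let $\phi$ have a compact hyperbolic trapped set, and let $\U$ be admissible.
\begin{enumerate}
\item[i)] The family $\Rb_\U(\lambda):\Cc(\U)\to\mathcal D'(\U)$ continues meromorphically to $\C$, and the coefficients of its polar parts have finite rank.
\item[ii)] The set of poles does not depend on $\U$.
\item[iii)] Each coefficient $Z$ of the polar part at a point $\lambda_0$, in particular the residue, has Schwartz kernel supported in $\Gamma_+\times\Gamma_-$ and satisfies $\WF'(Z)\subset E_+^*\times E_-^*$. For $\lambda$ near $\lambda_0$, the holomorphic part satisfies
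\[
\WF'(\Rb^H_\U(\lambda))\subset\Delta\cup\mathcal Y_+\cup(E_+^*\times E_-^*).
\]
\end{enumerate}
\end{theorem}

We prove i) and ii) here and iii) in Appendix~\ref{app}. The one result from functional analysis that we need is the analytic Fredholm theorem \cite[Theorem~C.8]{DZ19}: if a holomorphic family of Fredholm operators on a connected open set is invertible at one point, then its inverse is meromorphic, with polar coefficients of finite rank.

\begin{proof}[Proof of i)]
Take boxes $\kappa_i(Q_\eps)\subset\U$, $i\in I$, from Lemma~\ref{lem:boxes}.

\emph{Step 1: a geometric series.} Choose $h\in\Cc((T,T+\eps))$ with $h\geq0$ and $\int h=1$. Let $\theta$ be the indicator function of $[0,\infty)$ and put $b=\theta-\theta*h$. This function is supported in $[0,T+\eps]$ and smooth except at $0$. The operators
\[
A=\int h(t)\e^{-\lambda t}\Phi_t\dd t,\qquad B=\int b(t)\e^{-\lambda t}\Phi_t\dd t
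\]
commute and are entire in $\lambda$, both on test functions and on distributions. For $\re\lambda>0$, let $R=\int_0^\infty\e^{-\lambda t}\Phi_t\dd t$ act on bounded continuous functions. Composition of these operators corresponds to convolution in $t$, so $B=R(1-A)$. Since $\|A\|\leq\e^{-T\re\lambda}<1$ in the supremum norm,
\begin{equation}\label{eq:series}
R=\sum_{l\geq0}BA^l.
\end{equation}

\emph{Step 2: localization.} Choose real $\psi_i\in\Cc(\kappa_i(Q_\eps))$ such that $\psi=\sum\psi_i^2$ equals $1$ on a neighborhood $W$ of $\K$. Let $S$ be given by \eqref{eq:long} for $\overline\U$ and $W$, and let $p,q\geq1$ be integers with $pT,qT\geq S$. For $f\in\Cc(\U)$ and $l\geq0$ we claim that
\begin{equation}\label{eq:insert}
BA^{p+l+q}f=BA^p\,\psi(A\psi)^lA^qf\quad\text{on }\U.
\end{equation}
At $z\in\U$ both sides are multiple integrals of values $f(\phi_{-t}(z))$. The integrand on the right has extra factors $\psi(\phi_{-t'}(z))$ with $pT\leq t'\leq t-qT$. If $f(\phi_{-t}(z))\neq0$, then $\phi_{[-t,0]}(z)\subset\U$ by \eqref{eq:convex}, and each extra factor equals $1$ by \eqref{eq:long}. This proves the claim.

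We pass to the boxes by
\[
Ju=\big((\psi_iu)\circ\kappa_i\big)_{i\in I},\qquad J'(v_i)_{i\in I}=\sum_i\psi_i\cdot(v_i\circ\kappa_i^{-1}),\qquad L(\lambda)=JAJ'.
\]
Since $J'J=\psi$, we have $\psi(A\psi)^l=J'L^lJ$.

\emph{Step 3: the Fredholm property.} By \eqref{eq:transition}, each nonzero entry of the matrix $L(\lambda)$ has the form considered in Lemma~\ref{lem:triangular}, with amplitude
\[
a_\lambda(y,r,r')=(\psi_i\circ\kappa_i)(y,r)\,(\psi_{i'}\circ\kappa_{i'})(F(y),r')\,h(t)\,\e^{-\lambda t},\qquad t=r-r'+\tau(y).
\]
These amplitudes have a fixed compact support and are entire in $\lambda$. Since $T\leq t\leq T+\eps$ on their support, they are uniformly bounded on each half-plane $\re\lambda>-c$, and they tend to $0$ in $C^\infty$ as $\lambda\to+\infty$ along the real axis.

Fix $c>0$ and apply Lemma~\ref{lem:triangular} to each entry. For all large $N$, the family $L=L_++L_-$ is holomorphic on $\Hs_N^I$, the operator $L_-$ is compact, and $\|L_+\|\leq\frac12$ throughout $\re\lambda>-c$. So $1-L$ is Fredholm there. For large real $\lambda$ we have $\|L\|<1$, and $(1-L)^{-1}=\sum L^l$. By the analytic Fredholm theorem, $(1-L)^{-1}$ is meromorphic on $\re\lambda>-c$, with polar coefficients of finite rank.

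\emph{Step 4: conclusion.} For large real $\lambda$, equations \eqref{eq:laplace}, \eqref{eq:series} and \eqref{eq:insert} give
\begin{equation}\label{eq:key}
\Rb_\U(\lambda)=\sum_{l<p+q}BA^l+BA^pJ'\,(1-L(\lambda))^{-1}JA^q
\end{equation}
as operators $\Cc(\U)\to\mathcal D'(\U)$. The finite sum is entire, and so are $JA^q:\Cc(\U)\to\Hs_N^I$ and $BA^pJ':\Hs_N^I\to\mathcal D'(\U)$. Thus \eqref{eq:key} continues $\Rb_\U$ to $\re\lambda>-c$, with polar coefficients of finite rank. Since $c$ is arbitrary, i) follows.
\end{proof}

\begin{proof}[Proof of ii)]
Let $\U_1$ and $\U_2$ be admissible, and consider the unmodified flow. By \eqref{eq:long} there is $S$ such that a segment of length $2S$ in either set has its midpoint in both. Choose an open $W_0\supset\K$ with $\phi_{[-S,S]}(W_0)\subset\U_1\cap\U_2$. A segment with endpoints in $W_0$ then lies in $\U_1$ if and only if it lies in $\U_2$. So $\Rb_{\U_1}$ and $\Rb_{\U_2}$ have the same restriction $\Cc(W_0)\to\mathcal D'(W_0)$.

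It remains to see that for $\U=\U_1,\U_2$ every pole of $\Rb_\U$ is a pole of this restriction. Take the boxes inside $W_0$. By \eqref{eq:series} we have $R=\sum_{l<p+q}BA^l+A^pRA^q$. Inserting cutoffs as in Step~2 gives
\[
\Rb_\U=\sum_{l<p+q}BA^l+A^p\,(\psi\Rb_\U\psi)\,A^q,
\]
first for $\re\lambda>0$ and then by continuation. Since $\supp\psi\subset W_0$, the right-hand side is holomorphic wherever the restriction is.
\end{proof}

\subsection{The resolvent of the billiard}\label{sec:billiard}

\begin{cor}\label{cor:billiard}
Suppose that the trapped set $K$ of a geodesic billiard is compact and that $\varphi$ is hyperbolic on it. Let $U=\pi^{-1}(\U)$ with $\U$ admissible; such sets form a basis of neighborhoods of $K$. For $\re\lambda>0$, the formula of Theorem~\ref{thm:intro}, with $\varphi$ in place of $\varphi^b$, maps $\CB(U)$ to reflection-invariant continuous functions on $U$, and $(\mathbf P+\lambda)\Rb_U(\lambda)=\mathrm{id}$. For $f_1,f_2\in\CB(U)$, the function $\langle\Rb_U(\lambda)f_1,f_2\rangle_{L^2(M)}$ continues meromorphically to $\C$. Its poles lie in a discrete set that does not depend on $f_1$, $f_2$ or $U$.
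\end{cor}

\begin{proof}
The sets $U$ form a basis by Lemma~\ref{lem:convex}, since $\pi$ is proper. By Lemma~\ref{lem:model} we can write $f_i=\pi^*\tilde f_i$ with $\tilde f_i\in\Cc(\U)$, and $\Rb_U(\lambda)f_1=\pi^*\Rb_\U(\lambda)\tilde f_1$. The first assertions then follow from \eqref{eq:laplace}. By Lemma~\ref{lem:model}~iii), the matrix coefficient is the pairing of $\Rb_\U(\lambda)\tilde f_1$ with a smooth, compactly supported density. Now apply Theorem~\ref{thm:main}~i) and~ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
A trajectory that leaves a closed ball containing $\Omega$ never returns. So $K^b$ consists of the points whose trajectories stay over this ball. For convex obstacles the position at time $t$ depends continuously on the initial point, hence $K^b$ is compact. By the no-grazing condition every grazing trajectory is unbounded, so $K^b\subset M_0$ and $K^b=K$. It is classical that a Euclidean billiard flow outside positively curved convex obstacles is hyperbolic on such a compact non-grazing trapped set. As in \cite{DSW24}, we refer to \cite[Section~4.4]{CM06} and \cite[Appendix~A]{CP22}. Corollary~\ref{cor:billiard} now applies.
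\end{proof}

\appendix

\section{Support and wavefront estimates}\label{app}

We prove Theorem~\ref{thm:main}~iii), keeping the notation of the proof of i). We use four standard facts from \cite{Hor90}.
\begin{enumerate}
\item[(a)] The wavefront set of a tempered distribution contains only directions that are limits at infinity of directions in the support of its Fourier transform (Lemma~8.1.7).
\item[(b)] The wavefront set of a pullback by a submersion is contained in the pullback of the wavefront set (Theorem~8.2.4).
\item[(c)] If no covectors of $\WF(u)\cup0$ and $\WF(v)\cup0$ cancel nontrivially, then $\WF(uv)$ is contained in the fiberwise sum of these sets (Theorem~8.2.10).
\item[(d)] Integration over a compact range of some variables retains only the covectors with no component in those variables (Theorem~8.2.12).
\end{enumerate}

\begin{lem}\label{lem:wf}
Let $G$ be a Laurent coefficient of an entry of $(1-L(\lambda))^{-1}$ at a point $\lambda_0$. For every point of $\WF'(G)$, the components $\xi$ and $\eta$ dual to $y$ and $y'$ satisfy
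\begin{equation}\label{eq:wf}
|\xi_u|\leq\max(|\xi_s|,2|\eta|),\qquad|\eta_s|\leq\max(|\eta_u|,2|\xi|).
\end{equation}
\end{lem}

\begin{proof}
Near $\lambda_0$, on $\Hs_N^I$ for all $N$ larger than or equal to some $N_0$, we have
\[
(1-L)^{-1}=(1-L_+)^{-1}+(1-L_+)^{-1}L_-(1-L)^{-1}.
\]
By uniqueness of analytic continuation, the blocks $\Pi_j(1-L)^{-1}\Pi_k$ do not depend on $N$. The first term is $\sum L_+^l$, so its blocks vanish for $j<k$. By Lemma~\ref{lem:triangular}~ii), the second term is meromorphic with values in the bounded operators $\Hs_{N'}^I\to\Hs_N^I$, for all $N,N'\geq N_0$. Hence
\[
\|\Pi_jG\Pi_k\|_{L^2\to L^2}\leq C_{N,N'}2^{Nj-N'k},\qquad j<k.
\]
Let $m=\max(-j,k)$. Take $N$ large and $N'=N_0$ if $m=-j$, and the reverse if $m=k$. This shows that these blocks are $O(2^{-\alpha m})$ for every $\alpha$.

So $G_1=\sum_{j<k}\Pi_jG\Pi_k$ stays bounded on $L^2$ after composition with any $y$-derivatives on either side. Thus $\xi=\eta=0$ on $\WF'(G_1)$, and \eqref{eq:wf} holds there.

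On the open cone where \eqref{eq:wf} fails, we have $\ell(\xi)<\ell(\eta)$ as soon as $\max(|\xi|,|\eta|)>2$. The Fourier transform of the kernel of $G-G_1$ vanishes in this region. By (a), $\WF'(G-G_1)$ avoids the cone.
\end{proof}

\begin{lem}\label{lem:chain}
Let $\xi^{l+1}=\Lambda_l\xi^l$ for $0\leq l<m$, with $\Lambda_l$ hyperbolic. Suppose that $|\xi^0_u|\leq\max(|\xi^0_s|,C)$ and $|\xi^m_s|\leq\max(|\xi^m_u|,C)$. Then $|\xi^l|\leq C\max(4^{-l},4^{l-m})$ for $0\leq l<m$.
\end{lem}

\begin{proof}
We may assume $\xi^0\neq0$. By \eqref{eq:cone}, a nonzero vector with $|\xi_s|\geq|\xi_u|$ is mapped to one with $|\xi_s|>|\xi_u|$ that is at least four times as long. So if $|\xi^l_s|\geq|\xi^l_u|$, then $4^{l-m}C\geq4^{l-m}|\xi^m|\geq|\xi^l|$. Otherwise $|\xi_u|>|\xi_s|$ for each of $\xi^0,\dots,\xi^l$, and \eqref{eq:cone} gives $|\xi^l|\leq4^{-l}|\xi^0|\leq4^{-l}C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~iii)]
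Let $Z$ be a Laurent coefficient of $\Rb_\U$ at any point of $\C$. Call it \emph{polar} if it belongs to a negative power. It suffices to prove the assertions for polar $Z$, and the inclusion $\WF'(Z)\subset\Delta\cup\mathcal Y_+\cup(E_+^*\times E_-^*)$ for all $Z$. Indeed, $\Rb_\U^H(\lambda)$ is the constant coefficient at $\lambda$ minus, if $\lambda\neq\lambda_0$, the polar part at $\lambda_0$.

We use \eqref{eq:key} for all large $p$ and $q$. Its finite sum contributes nothing to a polar $Z$. In general it contributes an operator $\int_0^\infty\vartheta(t)\Phi_t\dd t$ with $\vartheta\in\Cc([0,\infty))$, whose kernel is $\int\theta(t)\vartheta(t)\delta(z'-\phi_{-t}(z))\dd t$. By (c), (d) and \eqref{eq:convex}, its wavefront set over $\U\times\U$ lies in $\Delta\cup\mathcal Y_+$.

The rest of $Z$ is a finite sum of operators
\[
\iint\vartheta_1(t)\vartheta_2(t')\,\Phi_t\,J'GJ\,\Phi_{t'}\dd t\dd t'.
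\]
Here $G$ is a Laurent coefficient of $(1-L)^{-1}$, and $\vartheta_1,\vartheta_2$ are smooth and supported in
\begin{equation}\label{eq:times}
pT\leq t\leq(p+1)(T+\eps),\qquad qT\leq t'\leq q(T+\eps).
\end{equation}
The kernel of such an operator is obtained from that of $J'GJ$ by pulling back under the submersion $(z,z',t,t')\mapsto(\phi_{-t}(z),\phi_{t'}(z'))$, multiplying by a smooth function, and integrating in $(t,t')$.

If $(z,z')$ lies in the support of one of these kernels, then $\phi_{-t}(z)$ and $\phi_{t'}(z')$ lie in $\supp\psi\subset\U$ for some $t,t'$ as in \eqref{eq:times}. If this happens for all large $p,q$, then $(z,z')\in\Gamma_+\times\Gamma_-$ by \eqref{eq:convex}. This proves the assertion on supports.

Now let $(\omega,\omega')\in\WF'(Z)$ lie over $(z,z')$. If $Z$ is not polar, assume also that $(\omega,\omega')\notin\Delta\cup\mathcal Y_+$. By the preceding paragraph, $(z,z')\in\Gamma_+\times\Gamma_-$. By (b) and (d), $\omega(X)=\omega'(X)=0$. Moreover, by Lemma~\ref{lem:wf}, for all large $p,q$ there are $t,t'$ as in \eqref{eq:times} such that $\tilde\phi_{-t}\omega$ and $\tilde\phi_{t'}\omega'$ have coordinates $(\xi,0)$ and $(\eta,0)$, in suitable boxes, that satisfy \eqref{eq:wf}.

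Fix $q$ and let $p\to\infty$. Then $\eta$ stays bounded, so $|\xi_u|\leq\max(|\xi_s|,C)$ with $C$ independent of $p$. By \eqref{eq:long}, the points $\phi_{-r}(z)$ with $r\geq S$ lie in $W$, hence in boxes. Let $m=\lfloor(t-S)/T\rfloor$, and let $(\xi^l,0)$ be box coordinates of $\tilde\phi_{lT-t}\omega$ for $0\leq l\leq m$, with $\xi^0=\xi$. By \eqref{eq:transition}, consecutive vectors are related by hyperbolic matrices $\mathrm dF^\top$. The last vector is bounded, since $S\leq t-mT<S+T$. Lemma~\ref{lem:chain} therefore gives
\[
|\tilde\phi_{-r}\omega|\leq C'\max\big(4^{-(t-r)/T},4^{-r/T}\big),\qquad0\leq r\leq t,
\]
with $C'$ independent of $p$. In the limit we obtain $|\tilde\phi_{-r}\omega|\leq C'4^{-r/T}$ for all $r\geq0$, so $\omega\in E_+^*$.

Finally fix $p$ and let $q\to\infty$. Now $\xi$ stays bounded, so $|\eta_s|\leq\max(|\eta_u|,C)$. Apply Lemma~\ref{lem:chain} to the coordinates of $\tilde\phi_{t'-(m-l)T}\omega'$, where $m=\lfloor(t'-S)/T\rfloor$. This chain starts at a bounded vector and ends at $\eta$. As before we get $|\tilde\phi_r\omega'|\leq C'4^{-r/T}$ for all $r\geq0$, so $\omega'\in E_-^*$.
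\end{proof}

\end{document}
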